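\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\claim}[2]{\par\medskip\noindent\textbf{Claim #1.~}#2\par\medskip}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Exact local spectral conditions for matchings of every size in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a $k$-uniform hypergraph $H$ on $n$ vertices, let $\sigma(H)$ be the least spectral radius of the link graph of a $(k-2)$-set. Lin, Lu, Yuan and Zhao conjectured that if $k=3$, $n\ge 3s+3$ and
\[
\sigma(H)>\frac12\Big(s-1+\sqrt{(s-1)^2+4s(n-s-1)}\Big),
\]
then $H$ has a matching of size $s+1$. They proved this for $n\ge 100s$, and Liu and O proved it for $n=3s+3$ with $n$ large. We prove the conjecture whenever $n\ge 3s+21$, and also for every $s$ when $n$ is large, so that only finitely many pairs $(n,s)$ remain. Furthermore, for every $k\ge3$, every large $n$ and every $s\le n/k-1$, we determine the exact threshold for $\sigma(H)$ that forces a matching of size $s+1$. It is attained by a space barrier, unless $k\ge6$ and $n-k(s+1)\le1$, when it is attained by a divisibility barrier.
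\end{abstract}

\section{Introduction}
A \emph{$k$-graph} $H$ has a vertex set $V(H)$ and a family $E(H)$ of $k$-subsets of $V(H)$, called edges, and $e(H)=|E(H)|$. A \emph{matching} is a family of disjoint edges. It is \emph{perfect} if it covers $V(H)$, and $\nu(H)$ is the largest size of a matching. The \emph{degree} $d_H(T)$ of a set $T$ counts the edges containing $T$, and $\delta_1(H)$ is the minimum degree of a vertex. We write $x^+=\max\{x,0\}$, and $w(X)=\sum_{x\in X}w(x)$ for a function $w$ on vertices.

Erd\H{o}s \cite{Er} asked how many edges force a matching of a given size, and Bollob\'as, Daykin and Erd\H{o}s \cite{BDE} studied the same question for the minimum degree. For $3$-graphs the condition
\begin{equation}\label{deg}
\delta_1(H)>\binom{n-1}{2}-\binom{n-s-1}{2}
\end{equation}
forces $\nu(H)\ge s+1$ when $n\ge3s+3$ and $n$ is large. This was shown by K\"uhn, Osthus and Treglown \cite{KOT} and, for perfect matchings, also by Khan \cite{Kh}, following an asymptotic result of H\`an, Person and Schacht \cite{HPS}. Huang and Zhao \cite{HZ} obtained the same conclusion for all $n\ge 27(s+1)$.

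Let $\rho(G)$ be the spectral radius of the adjacency matrix of a graph $G$. For a $k$-graph $H$ and a $(k-2)$-set $T$, the \emph{link graph} $N_H(T)$ has vertex set $V(H)\setminus T$, and $xy$ is an edge of it if $T\cup\{x,y\}\in E(H)$. Put
\[
\sigma(H)=\min_{|T|=k-2}\rho(N_H(T)),\qquad
\lambda(N,s)=\frac12\Big(s-1+\sqrt{(s-1)^2+4s(N-s)}\Big).
\]
Thus $\lambda(N,s)=\rho(K_s\vee\overline{K_{N-s}})$. Lin, Lu, Yuan and Zhao \cite{LLYZ} showed that a large $3$-graph with $3\mid n$ and $\sigma(H)>(2/3+\gamma)n$ has a perfect matching, and they proposed the following exact statement.

\begin{conj}[\cite{LLYZ}]\label{conj}
If $n\ge 3s+3$, then every $3$-graph $H$ on $n$ vertices with $\sigma(H)>\lambda(n-1,s)$ has a matching of size $s+1$.
\end{conj}

They verified it for $n\ge100s$ and proved its fractional version. Liu and O \cite{LO} then settled the case $n=3s+3$, where the bound is $2n/3-2$, for large $n$. Related results concern $3$-partite $3$-graphs \cite{LO,LY} and Hamilton cycles \cite{Liu}. To our knowledge the range $3s+3<n<100s$ has remained open. Our first result covers this range, and the rest of the conjecture, with finitely many exceptions.

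\begin{thm}\label{main}
There is an absolute constant $n_0$ such that Conjecture~\ref{conj} holds whenever $n\ge 3s+21$ or $n\ge n_0$.
\end{thm}

We do not settle the pairs with $n<n_0$ and $3s+3\le n\le 3s+20$, and we do not compute $n_0$. For these pairs, Theorem~\ref{main} with $s-6$ in place of $s$ still gives $\nu(H)\ge s-5$.

The range $n\ge3s+21$ comes from a stronger statement with an elementary proof. For a graph $G$, let
\[
\Phi_s(G)=\sum_{x\in V(G)}(d_G(x)-s)^+ .
\]

\begin{thm}\label{explicit}
Let $s\ge0$ and $n\ge 3s+21$, and let $H$ be a $3$-graph on $n$ vertices. If $\Phi_s(N_H(v))>s(n-s-2)$ for every vertex $v$, then $H$ has a matching of size $s+1$.
\end{thm}

The spectral condition implies this hypothesis (Lemma~\ref{phi}). So does \eqref{deg}, because $\Phi_s(N_H(v))\ge 2d_H(v)-s(n-1)$. Hence the degree theorem of \cite{KOT} also holds for all $n\ge3s+21$. In Theorem~\ref{explicit} one cannot replace $21$ by $3$: the six-vertex triangulation of the projective plane has no two disjoint edges, and all its links are $5$-cycles.

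For large $n$ we solve the problem in every uniformity. Let $N=n-k+2$. There are two constructions with no matching of size $s+1$. The \emph{space barrier} $H_1$ consists of all $k$-sets meeting a fixed $s$-set, and $\sigma(H_1)=\lambda(N,s)$. If $s=n/k+o(n)$, then
\[
\lambda(N,s)=(\kappa_k+o(1))n,\qquad\text{where } \kappa_k=\frac{1+\sqrt{4k-3}}{2k}.
\]
Note that $\kappa_k^2>1/k$, that $\kappa_k>1/2$ for $k\le5$, and that $\kappa_k<1/2$ for $k\ge6$.

The \emph{divisibility barriers} are known from degree problems \cite{Han2,TZ}. Suppose that $\ell=n-k(s+1)\in\{0,1\}$. Take a vertex set $A$ and an integer $c$ with $|A|\equiv (s+1)c-1\pmod{\ell+2}$, and let $H_2(A,c)$ consist of all $k$-sets $e$ with $|e\cap A|\equiv c\pmod{\ell+2}$. A matching of size $s+1$ would leave only $\ell$ vertices uncovered, but at least $\ell+1$ vertices of $A$. So there is no such matching. Let $\mu(n,k)$ be the maximum of $\sigma(H_2(A,c))$ over all such $A$ and $c$.

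Apart from isolated vertices, each link of $H_2(A,c)$ is a complete bipartite graph, a clique, or two disjoint cliques, so $\mu(n,k)$ is a maximum of explicit numbers. Some link is always bipartite, so $\mu(n,k)\le N/2$. Taking $n/2+k\le|A|<n/2+k+3$ gives
\begin{equation}\label{mu}
\mu(n,k)\ge N/2-O(1/n)\ \text{ if }\ell=0,\qquad \mu(n,k)\ge N/2-O(1)\ \text{ if }\ell=1 .
\end{equation}

\begin{thm}\label{allk}
For every $k\ge3$ there is $n_0(k)$ such that the following holds for all $n\ge n_0(k)$ and $0\le s\le n/k-1$. The maximum of $\sigma(H)$ over all $k$-graphs $H$ on $n$ vertices with $\nu(H)\le s$ equals
\[
\begin{cases}
\mu(n,k)&\text{if $k\ge6$ and $n-k(s+1)\le1$},\\
\lambda(n-k+2,s)&\text{otherwise}.
\end{cases}
\]
\end{thm}

The theorem of Liu and O is the case $k=3$, $n=3s+3$. We do not use it, but we borrow their idea of obtaining stability from a fractional vertex cover with a zero coordinate; compare also \cite{AFH}. The study of links between two edges of a maximum matching, used for Theorem~\ref{explicit}, goes back to \cite{HPS,KOT}.

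\section{Preliminaries}
We use the standard bounds $\rho(G)\le\sqrt{2e(G)}$ and, for bipartite $G$, $\rho(G)\le\sqrt{e(G)}$. Consequently, deleting $t$ edges lowers $\rho$ by at most $\sqrt{2t}$. The first lemma is a variant of the row-sum argument of Hong, Shu and Fang \cite{HSF}.

\begin{lemma}\label{phi}
If a graph $G$ has $N>s$ vertices and $\rho(G)>\lambda(N,s)$, then $\Phi_s(G)>s(N-s-1)$.
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix and $\rho=\rho(G)$. The row sum of $A^2-(s-1)A$ at a vertex $v$ is
\[
\sum_{x\sim v}(d(x)-s)+(d(v)-s)+s\le\Phi_s(G)+s .
\]
Averaging the row sums against a nonnegative eigenvector for $\rho$ gives $\rho^2-(s-1)\rho\le\Phi_s(G)+s$. The left side exceeds $s(N-s)$, since $\lambda(N,s)$ is the larger root of $x^2-(s-1)x=s(N-s)$.
\end{proof}

We need the Hilton--Milner theorem for triples, and Kahn's form of the Frankl--R\"odl--Pippenger theorem. A \emph{fractional matching} is a function $f:E(H)\to[0,1]$ with $\sum_{e\ni v}f(e)\le1$ for all $v$.

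\begin{thm}[\cite{HM}]\label{hm}
An intersecting $3$-graph on $n\ge7$ vertices whose edges have no common vertex has at most $3n-8$ edges.
\end{thm}

\begin{thm}[\cite{Ka}]\label{kahn}
For all $k$ and $\xi>0$ there is $\delta>0$ with the following property. If $f$ is a fractional matching of a $k$-graph $H$ and $\sum_{e\supseteq\{x,y\}}f(e)\le\delta$ for all $x\ne y$, then $\nu(H)\ge(1-\xi)\sum_ef(e)$.
\end{thm}

The remaining lemmas, and the proof of Theorem~\ref{allk}, concern sequences of $k$-graphs with $k$ fixed and $n\to\infty$. We suppress the index. Asymptotic notation refers to the sequence and is uniform over vertices, and ``almost all'' means all but a fraction $o(1)$.

\begin{lemma}\label{cover}
Fix $\eps>0$. If $H$ has at most $n$ vertices, then there is $w:V(H)\to[0,1]$ such that $w(V(H))\le\nu(H)+\eps n$ and $w(e)\ge1$ for all but $O(n^{k-1})$ edges $e$.
\end{lemma}

\begin{proof}
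Choose $\xi\in(0,1)$ with $(1-\xi)^{-2}\le1+\eps$, and take $\delta$ from Theorem~\ref{kahn}. Every fractional matching with $f(e)\le\delta n^{2-k}$ for all $e$ has total weight at most $\nu(H)/(1-\xi)$. Linear programming duality gives nonnegative $w_0$ on the vertices and $y$ on the edges with $w_0(e)+y(e)\ge1$ for all $e$ and
\[
w_0(V(H))+\delta n^{2-k}\sum_ey(e)\le\nu(H)/(1-\xi).
\]
Only $O(n^{k-1})$ edges have $y(e)>\xi$, so $w=\min\{1,w_0/(1-\xi)\}$ works.
\end{proof}

Given a partition $A\cup B$ of the vertices, the \emph{type} of a set is the number of its vertices in $A$.

\begin{lemma}\label{complete}
Let $1\le j\le k-1$, and let $H$ have at most $n$ vertices, partitioned into $A$ and $B$ with $|A|,|B|=\Omega(n)$. Suppose that almost all $k$-sets of type $j$ are edges, and that every vertex lies in $\Omega(n^{k-1})$ edges of type $j$. Then, for large $n$, $\nu(H)\ge\lfloor\min\{|A|/j,|B|/(k-j)\}\rfloor$.
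\end{lemma}

\begin{proof}
We use only edges of type $j$, and call a non-edge of type $j$ \emph{missing}. Outside a set of $o(n)$ vertices, every vertex lies in $o(n^{k-1})$ missing sets. Cover the exceptional vertices greedily by a matching $M_0$ of size $o(n)$, and let $M$ be a largest matching in $H-V(M_0)$. Then $|M|=\Omega(n)$, since all uncovered $k$-sets of type $j$ are missing.

If $M_0\cup M$ is too small, there is an uncovered $k$-set $e_0$ of type $j$. Index the vertices of $e_0$ and of each edge of $M$ by $\mathbb Z_k$, listing those in $A$ first. For distinct $e_1,\dots,e_{k-1}\in M$ and $i\in\mathbb Z_k$, let $f_i$ consist of vertex number $i+t$ of $e_t$, for $t=0,\dots,k-1$. The $k$ sets $f_i$ are disjoint and of type $j$, so one of them is missing by the maximality of $M$. Each $f_i$ meets $e_0$ and determines $(e_1,\dots,e_{k-1})$. Thus $\Omega(n^{k-1})$ missing sets meet $e_0$, a contradiction.
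\end{proof}

The last lemma is a version of the lattice-based absorbing method of Han \cite{Han1}, which builds on \cite{KM,LM,RRS}. We include a proof. Given a labelling $\phi$ of vertices by elements of an abelian group, and an element $c$ of that group, call a set $X$ \emph{balanced} if $k$ divides $|X|$ and $\phi(X)=(|X|/k)c$.

\begin{lemma}\label{absorb}
Let $H$ have vertex set $V$ of size $n$, let $\delta_1(H)=\Omega(n^{k-1})$, and fix $\eps>0$. Along a subsequence there are a fixed abelian group $\Gamma$, a fixed finite generating set $P$ of $\Gamma$ containing $0$, a fixed $c\in\Gamma$, a set $R\subseteq V$ with $|R|\le\eps n$, and a labelling $\phi:V\setminus R\to P$ such that:
\begin{itemize}
\item[(i)] $|\phi^{-1}(a)|/n$ tends to some $p_a>0$ for each $a\in P$, and all but $o(n^k)$ edges $e$ of $H-R$ satisfy $\phi(e)=c$;
\item[(ii)] if $\Gamma$ is finite, then for every $\xi>0$ there is $\eta>0$ such that, for large $n$, some $Q\subseteq V$ with $|Q|\le\xi n$ has the following property: $H[Q\cup X]$ has a perfect matching for every balanced $X\subseteq V\setminus(R\cup Q)$ with $|X|\le\eta n$, including $X=\emptyset$.
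\end{itemize}
\end{lemma}

\begin{proof}
Let $\delta_1(H)\ge\delta n^{k-1}$ and $C=\lceil2/\delta\rceil$. We may assume that $\eps<\delta/(2k)$. Define a graph $J$ on $V$ by joining $x$ and $y$ if at least $n^{k-1}/C^2$ sets of size $k-1$ form an edge with each of them. By inclusion--exclusion, $J$ has no independent set of size $C$.

Every $X\subseteq V$ with $|X|\ge\eps n$ contains a set $X'$ with $|X'|\ge4^{-C}\eps n$ such that $J[X']$ has minimum degree at least $2|X'|/3$. Indeed, as long as the current set has a vertex of smaller degree, pass to the non-neighbours of that vertex. This keeps at least a quarter of the set and lowers its independence number. Removing such sets $X'$ repeatedly gives a partition $V=R\cup V_1\cup\dots\cup V_d$ with $|R|\le\eps n$ and $|V_i|=\Omega(n)$.

Any two vertices $x,y$ of the same $V_i$ have $\Omega(n)$ common neighbours $z$ in $J$. Take such a $z$, a $(k-1)$-set forming edges with $x$ and $z$, and a disjoint one forming edges with $z$ and $y$. This yields $\Omega(n^{2k-1})$ \emph{connectors}: sets $K$ of size $2k-1$, avoiding $x$ and $y$, such that both $K\cup\{x\}$ and $K\cup\{y\}$ span perfect matchings.

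The \emph{index} of a set $X\subseteq V\setminus R$ is the vector $(|X\cap V_i|)_{i}$. Pass to a subsequence in which $d$ is constant, each $|V_i|/n$ converges, and each vector is the index of either $o(n^k)$ or $\Omega(n^k)$ edges of $H-R$. Call the vectors of the second kind \emph{robust}. There is a robust vector $\mathbf u$, by the choice of $\eps$. Let $L\le\mathbb Z^d$ be generated by the robust vectors, let $Z_0\le\mathbb Z^d$ consist of the vectors with coordinate sum $0$, and put $\Gamma=Z_0/(L\cap Z_0)$. With $\mathbf e_i$ the unit vectors, label $V_i$ by the class of $\mathbf e_i-\mathbf e_1$, let $P$ be the set of labels, and let $c$ be the class of $\mathbf u-k\mathbf e_1$. Then (i) holds, and every balanced set has its index in $L$.

Now let $\Gamma$ be finite. Any $|\Gamma|$ elements of $\Gamma$ have a nonempty subsequence with sum zero. So every balanced set splits into balanced sets of size at most $k|\Gamma|$, which we call \emph{small}. An \emph{absorber} for a small set $X$ is a set $Y$ disjoint from $X$ such that $H[Y]$ and $H[Y\cup X]$ both have perfect matchings.

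Write the index of $X$ as $\sum\mathbf v_i-\sum\mathbf u_i$ with robust $\mathbf v_i,\mathbf u_i$. The number of terms is bounded, as there are finitely many possible indices. Choose disjoint edges $f_i$ of index $\mathbf v_i$ and $e_i$ of index $\mathbf u_i$, avoiding $X$. Pair each vertex $x$ of $X\cup\bigcup e_i$ with its own vertex $y$ of $\bigcup f_i$ in the same part, and choose disjoint connectors $K$ for these pairs, on new vertices. The union $Y$ of the $e_i$, the $f_i$ and the connectors is an absorber: $Y$ is partitioned by the $e_i$ and the sets $K\cup\{y\}$, and $Y\cup X$ by the $f_i$ and the sets $K\cup\{x\}$. Adding further disjoint edges to equalize sizes, we obtain constants $m$ and $\zeta>0$ such that every small set has at least $\zeta n^m$ absorbers of size $m$.

Put $\theta=\min\{\zeta/16,\xi/(2m)\}$ and select each $m$-set independently with probability $\theta n^{1-m}$. By the Chernoff and Markov inequalities, with positive probability at most $2\theta n$ sets are selected, at most $2\theta^2n$ pairs of them intersect, and every small set has at least $\zeta\theta n/2$ selected absorbers. Discard the selected sets that meet another one or span no perfect matching, and let $Q$ be the union of the rest. Every small set keeps at least $\zeta\theta n/4$ absorbers. Thus (ii) holds with $\eta=\zeta\theta/4$, by assigning distinct absorbers greedily.
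\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{explicit} and \ref{allk}}

\begin{proof}[Proof of Theorem~\ref{explicit}]
The case $s=0$ is trivial. Suppose that $s\ge1$ and $\nu(H)\le s$. Adding edges preserves the hypothesis, so we may assume that $\nu(H)=s$. Fix a maximum matching $M$ and call its edges \emph{blocks}. Let $U$ be the set of uncovered vertices and $m=|U|=n-3s\ge21$. We call the elements of $U$ \emph{colours}, and say that a pair $xy$ \emph{has colour} $u$ if $uxy\in E(H)$. By maximality, no $j$ blocks together with $U$ span $j+1$ disjoint edges.

For $u\in U$ let $G_u=N_H(u)$. Its edges are partitioned into the following pieces: the graph induced on $e\cup(U\setminus\{u\})$, for each block $e$, and the bipartite graph between $e$ and $f$, for each two blocks $e,f$. Let $\psi_u(e)$ and $\psi_u(e,f)$ be the values of $\Phi_1$ on these pieces. Every vertex of $G_u$ lies in exactly $s$ pieces, so
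\begin{equation}\label{split}
\Phi_s(G_u)\le\sum_{e\in M}\psi_u(e)+\sum_{\{e,f\}\subseteq M}\psi_u(e,f).
\end{equation}
Since $s(n-s-2)=sm+4\binom s2$, our aim is to bound the terms by $m$ and $4$ on average.

Call a block $e$ \emph{heavy}, with \emph{centre} $x\in e$, if all edges of $H[e\cup U]$ contain $x$, and any two colours are avoided by some edge $xuu'$ with $u,u'\in U$. The other blocks are \emph{light}.

\claim{1}{If $e$ is heavy, then $\psi_u(e)\le m$ for all $u\in U$. If $e$ is light, then $\sum_{u\in U}\psi_u(e)\le10m$.}

The $3$-graph $F=H[e\cup U]$ is intersecting. Suppose first that all its edges contain some $x\in e$. The piece of $G_u$ is then a star, and $\psi_u(e)\le 1+|\{u'\in U:xuu'\in E(H)\}|\le m$. If $e$ is light, there are at most $2m$ edges $xuu'$, so the sum is at most $5m$.

Otherwise $F$ has at most $3m$ edges besides $e$, by Theorem~\ref{hm}. Each of them contains two pairs between $e$ and $U$, and at most one pair inside $U$. As $d_F(uu')\le3$ for $u,u'\in U$, we get
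\[
\sum_{u\in U}\psi_u(e)\le\sum_{u\in U,\,x\in e}d_F(ux)+2\sum_{\{u,u'\}\subseteq U}\tfrac23\,d_F(uu')\le6m+4m .
\]
This proves Claim 1.

\medskip
Call a pair of vertices in different blocks \emph{thick} if it has at least six colours, and \emph{thin} otherwise. For blocks $e,f$, let $D=D(e,f)$ be the bipartite graph of thick pairs between them. Call $\{e,f\}$ \emph{empty} if $D$ has no edge. If $D$ contains a $4$-cycle, fix one, say $x_1y_1x_2y_2$, where $e=\{x_1,x_2,x_3\}$ and $f=\{y_1,y_2,y_3\}$. Draw an \emph{arc} $e\to_uf$ of colour $u$ if $x_1y_3$ or $x_2y_3$ has colour $u$. Symmetrically, draw $f\to_ue$ if $x_3y_1$ or $x_3y_2$ has colour $u$. If $D$ has no $4$-cycle, draw no arcs. The definition gives the following property.
\begin{itemize}
\item[($*$)] If $e\to_uf$ and $y\in f$, then there are two disjoint pairs between $e$ and $f\setminus\{y\}$, of which one is thick and the other is thick or has colour $u$.
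\end{itemize}

Let $F_u$ be the set of blocks receiving at least three arcs of colour $u$. Choose $u_0\in U$ with $|F_{u_0}|$ largest, and put $U'=U\setminus\{u_0\}$. Let $a(e,f)$ be the number of arcs between $e$ and $f$ with colours in $U'$.

\claim{2}{We have $\sum_{u\in U'}\psi_u(e,f)\le4(m-1)+3a(e,f)$. If $\{e,f\}$ is empty, the sum is at most $4(m-1)-3$.}

Three disjoint pairs between $e$ and $f$ cannot be given three distinct colours. So they are not all thick, and Hall's theorem shows the following: if $i$ of them are thick, then the numbers of colours of the thin ones add up to at most $5(2-i)$. In particular, if two are thick, the third has no colour.

Suppose that $D$ has a $4$-cycle. Then $x_3y_3$ has no colour. If there are $0$, $1$ or $2$ arcs of colour $u$ between $e$ and $f$, then the piece of $G_u$ is contained in $C_4$, $K_{2,3}$ or $K_{3,3}$ minus an edge, respectively. On these graphs $\Phi_1$ equals $4$, $7$ and $10$, as required.

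Suppose that $D$ has no $4$-cycle and at least five edges. By K\"onig's theorem $D$ has a vertex cover of size two, and so it consists of the five pairs meeting $\{x,y\}$, for some $x\in e$ and $y\in f$. Each other pair forms a perfect matching with two edges of $D$, and hence has no colour. Thus $\psi_u(e,f)\le\Phi_1(D)=4$ for all $u$.

In the remaining case $D$ is a forest with $t\le4$ edges, so $\Phi_1(D)\le(t-1)^+$. Splitting $K_{3,3}$ into three perfect matchings, we see that the numbers of colours of the thin pairs add up to at most $5(6-t)$. Adding an edge to a graph raises $\Phi_1$ by at most $2$. Therefore
\[
\sum_{u\in U'}\psi_u(e,f)\le(m-1)(t-1)^++10(6-t).
\]
Since $m\ge21$, this is at most $4(m-1)$, and at most $4(m-1)-3$ if $t=0$. This proves Claim 2.

\claim{3}{The head of every arc is light, and each block receives arcs from at most one heavy block.}

Let $e\to_uf$, where $f$ is heavy with centre $y$. Give distinct colours to the two pairs from ($*$), and add an edge through $y$ and two other colours. These three edges replace two blocks, a contradiction.

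Next, let distinct heavy blocks $e,e'$ with centres $x,x'$ send arcs to $f$. Choose disjoint edges $xu_1u_2$ and $x'u_3u_4$ with $u_i\in U$. The two $4$-cycles provide disjoint thick pairs from $e\setminus\{x\}$ to $f$ and from $e'\setminus\{x'\}$ to $f$. Give them two further distinct colours. Now four edges replace three blocks. This proves Claim 3.

\claim{4}{Let $u\ne v$, $f\in F_u$, $f'\in F_v$ and $f\ne f'$. Then no thick pair joins $f'$ to $f$, or to a block $e$ with $e\to_uf$.}

Suppose that $yy'$ is thick, with $y\in f$ and $y'\in f'$. Choose $g\to_uf$ with $g\ne f'$, and $g'\to_vf'$ with $g'\notin\{f,g\}$. Applying ($*$) to these two arcs, avoiding $y$ and $y'$, we obtain five disjoint pairs in four blocks. All are thick, except possibly one of colour $u$ and one of colour $v$. So they can be given distinct colours, a contradiction. In particular, there are no arcs between $f$ and $f'$.

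Now let $e\to_uf$, so that $e\ne f'$, and suppose that $x'y'$ is thick, with $x'\in e$ and $y'\in f'$. The $4$-cycle between $e$ and $f$ contains a pair $xy$ with $x\in e\setminus\{x'\}$ and $y\in f$. Choose $g\to_uf$ with $g\ne e$, and $g'\to_vf'$ with $g'\notin\{e,g\}$. The blocks $e,f,f',g,g'$ are distinct. The pairs $xy$, $x'y'$ and the four pairs from ($*$) are disjoint and can be given distinct colours. Thus six edges replace five blocks. This proves Claim 4.

\medskip
Let $L$ be the number of light blocks and $E$ the number of empty pairs of blocks. We show that
\begin{equation}\label{arcs}
\sum_{\{e,f\}}a(e,f)\le3(m-1)L+E .
\end{equation}
Fix $u\in U'$. By Claim 3, at most $2L$ arcs of colour $u$ have their head outside $F_u$ or have a heavy tail. For a light block $e$, let $b_u(e)$ count the arcs of colour $u$ from $e$ into $F_u$. The blocks with $b_u(e)=1$ account for at most $L$ arcs of colour $u$.

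Suppose that $b_u(e)\ge2$, and let $v\ne u$. For any $f'\in F_v$ there is $f\in F_u\setminus\{f'\}$ with $e\to_uf$. So Claim 4 shows that $e\notin F_v$ and that $\{e,f'\}$ is empty for all $f'\in F_v$. In particular $b_v(e)=0$, so $u$ is determined by $e$. Taking $v=u_0$, we find $|F_{u_0}|\ge|F_u|\ge b_u(e)$ empty pairs $\{e,f'\}$ with $f'\in F_{u_0}$. Different blocks $e$ give different pairs, because $e\notin F_{u_0}$. Hence all these blocks together account for at most $E$ arcs, and \eqref{arcs} follows.

Summing \eqref{split} over $U'$, and using Claims 1 and 2 and \eqref{arcs}, we obtain
\[
\sum_{u\in U'}\Phi_s(G_u)\le m(m-1)(s-L)+\big(10m+9(m-1)\big)L+4(m-1)\binom s2 .
\]
As $10m+9(m-1)\le m(m-1)$, some $u\in U'$ has $\Phi_s(G_u)\le sm+4\binom s2=s(n-s-2)$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allk}]
The constructions in Section 1 give the lower bound. Suppose that the upper bound fails. Then there is a sequence of $k$-graphs $H$, on vertex sets $V$ of size $n\to\infty$, such that $\nu(H)\le s$ and $\sigma(H)$ exceeds the stated value. Put $N=n-k+2$ and $\ell=n-k(s+1)\ge0$. We may assume that $s/n\to\alpha\in[0,1/k]$, and that either $\ell\ge2$ throughout or $\ell$ is constant. By \eqref{mu}, $\sigma(H)>\lambda(N,s)$ in all cases. So Lemma~\ref{phi} gives
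\begin{equation}\label{hyp}
\Phi_s(G)>s(N-s-1)\quad\text{for every link graph $G$ of $H$.}
\end{equation}

The first claim follows the approach to small matchings in \cite{LLYZ}.

\claim{5}{There is $\beta_0=\beta_0(k)>0$ such that, if $|W|\le s$ and all vertex degrees of $H-W$ are at most $\beta_0n^{k-1}$, then $\nu(H-W)\ge s+1-|W|$.}

Let $r=s-|W|$, and let $G$ be the link of a set disjoint from $W$. A vertex of $W$ contributes at most $N-s-1$ to $\Phi_s(G)$, and any other vertex contributes at most its degree in $G-W$. By \eqref{hyp}, $2e(G-W)>r(N-s-1)$. Summing over these links and using $s\le n/3$, we get $e(H-W)>kr\beta_0n^{k-1}$ for a suitable $\beta_0$. So no $kr$ vertices meet all edges of $H-W$, which proves Claim 5.

\medskip
Suppose that $\alpha=0$, and let $W$ be the set of vertices of degree greater than $\beta_0n^{k-1}$ in $H$. By Claim 5, $H-W$ has a matching of size $(s+1-|W|)^+$. As $s=o(n)$, it extends greedily to a matching of size $s+1$, using one new edge for each of $\min\{|W|,s+1\}$ vertices of $W$. Hence $\alpha>0$. By \eqref{hyp}, every link then has $\Omega(n^2)$ edges, and $\delta_1(H)=\Omega(n^{k-1})$.

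The next two claims exclude the space barriers. They apply to every subsequence.

\claim{6}{There is no set $S$ with $|S|=\alpha n+o(n)$ and $e(H-S)=o(n^k)$.}

For any set $S$ of size $\alpha n+o(n)$, and the link $G$ of any set $T$ disjoint from $S$, \eqref{hyp} gives
\begin{equation}\label{space}
\alpha(1-\alpha)n^2\le\sum_{x\in S}(d_G(x)-s)^++2e(G-S)+o(n^2).
\end{equation}
Suppose that $e(H-S)=o(n^k)$. Then $e(G-S)=o(n^2)$ for almost all such $T$, and \eqref{space} forces almost all vertices of $S$ to have degree $n-o(n)$ in $G$. So almost all $k$-sets with one or two vertices in $S$ are edges.

Fix $0<\beta\le\beta_0/2$, small in terms of $k$ and $\alpha$. Let $W$ be the set of vertices $v$ lying in at least $\beta n^{k-1}$ edges $e$ with $(e\setminus\{v\})\cap S=\emptyset$. Then $|W\triangle S|=o(n)$, and all degrees in $H-W$ are at most $2\beta n^{k-1}$. Let the type of $e$ be $|e\cap W|$, and let $d_1(v)$ count the edges of type $1$ containing $v$. Clearly $d_1(v)=\Omega(n^{k-1})$ for $v\in W$. For $v\notin W$, sum \eqref{space}, with $W$ in place of $S$, over the sets $T$ containing $v$. For $x\in W$, the term $(d_G(x)-s)^+$ exceeds the number of neighbours of $x$ outside $W$ by at most $o(n)$. So
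\[
\alpha(1-\alpha)n^2\binom{n-|W|-1}{k-3}\le k\,d_1(v)+2k^2\beta n^{k-1}+o(n^{k-1}).
\]
As $\beta$ is small, $d_1(v)=\Omega(n^{k-1})$ here too.

If $|W|\le s$, remove $t=s+1-|W|$ disjoint edges of type $0$, using Claim 5. If $|W|>s$, greedily remove $t=\big((k-1)(s+1)-n+|W|\big)^+\le|W|-s-1$ disjoint edges of type $2$. In both cases $t=o(n)$. Since $n\ge k(s+1)$, at least $s+1-t$ vertices remain in $W$ and at least $(k-1)(s+1-t)$ remain outside $W$. Lemma~\ref{complete} with $j=1$ gives $s+1-t$ further edges. This contradiction proves Claim 6.

\claim{7}{If $k=3$ and $\alpha=1/3$, there is no set $Y$ with $|Y|=2n/3+o(n)$ such that only $o(n^3)$ edges have at most one vertex in $Y$.}

Suppose that $Y$ exists, and put $Z=V\setminus Y$. We have $\sigma(H)>\lambda(n-1,s)\ge2s=2n/3-o(n)$. The link of almost every vertex of $Z$ has $o(n^2)$ edges not inside $Y$, so it is almost complete on $Y$. The link of almost every vertex of $Y$ has $o(n^2)$ edges inside $Z$. Since a bipartite graph has spectral radius at most $n/2$, such a link has $\Omega(n^2)$ edges inside $Y$.

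Let $A$ be the set of vertices whose link has at least $n^2/100$ edges between $Y$ and $Z$, and put $B=V\setminus A$. Then $|A\triangle Y|=o(n)$. With types taken with respect to $A$, almost all triples of type $2$ are edges, there are $\Omega(n^3)$ edges of type $3$, and every vertex of $A$ lies in $\Omega(n^2)$ edges of type $2$. The link of a vertex of $B$ has at most $n^2/50$ edges between $A$ and $B$. Deleting them leaves spectral radius at least $(2/3-1/5-o(1))n$, which exceeds $|B|$. So every vertex of $B$ also lies in $\Omega(n^2)$ edges of type $2$.

By Lemma~\ref{complete}, it now suffices to remove $t=o(n)$ disjoint edges so that at least $2(s+1-t)$ vertices remain in $A$ and at least $s+1-t$ remain in $B$. If $|A|\ge2s+2$, remove $t=(s+1-|B|)^+$ edges of type $3$. Otherwise $|A|=2s+1-r$ with $0\le r=o(n)$, and any $r+1$ disjoint edges of type $1$ will do.

Suppose that these do not exist. Then there are $A_0\subseteq A$ and $B_0\subseteq B$, with $|A_0|\le r$ and $|B_0|\le2r$, whose union meets every edge of type $1$. At most $2rn^2/50$ edges of type $1$ meet $B_0$. So the link $G$ of some vertex of $B\setminus B_0$ has at most $rn/6$ edges between $A$ and $B_0$. All its other edges between $A$ and $B$ meet $A_0$, so it has at most $rn$ edges between $A$ and $B$ in total.

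Let $\rho=\rho(G)$, and let $z$ be a nonnegative eigenvector for $\rho$ with largest entry $1$. Then $z(A)+z(B)\ge\rho$. Summing the eigenvalue equations over $B$ gives $(\rho-|B|)z(B)\le rn$. Hence $z(B)\le4r$ and $z(A)\ge n/2$. Summing them over $A$ gives
\[
(\rho-|A|+1)z(A)\le r\,z(B)+rn/6\le rn/2 .
\]
Thus $\rho\le|A|-1+r=2s$, a contradiction. This proves Claim 7.

\claim{8}{There is $\gamma>0$ such that, for large $n$, no function $w:V\to[0,1]$ and link graph $G$ satisfy all of the following: $w(V)\le s+\gamma n$; $w(e)\ge1$ for all but $\gamma n^k$ edges of $H$; and $w(x)+w(y)\ge1$ for all but $\gamma n^2$ edges $xy$ of $G$.}

Otherwise these conditions hold along a subsequence with $o(1)$ in place of $\gamma$. Delete the exceptional edges from $G$. By \eqref{hyp} we still have $\Phi_s(G)\ge\alpha(1-\alpha)n^2-o(n^2)$.

Pick $\theta\in(0,1/2)$ uniformly at random, and round the values of $w$ below $\theta$ to $0$, those above $1-\theta$ to $1$, and the others to $1/2$. Every edge of $G$ keeps weight at least $1$, and the expected value of each coordinate is unchanged. So there is a partition $V(G)=X\cup Y\cup Z$ with $|X|+|Y|/2\le w(V)$ in which all neighbours of $Z$ lie in $X$. We may assume that $|X|/n\to x$ and $|Y|/n\to y$. With $d=\alpha-x$ we have $y\le2d$ and $0\le d\le\alpha\le1/3$. Bounding the degrees in $X$, $Y$ and $Z$ by $n$, $|X|+|Y|$ and $|X|$ gives
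\[
\alpha(1-\alpha)\le x(1-\alpha)+y(y-d)^+\le\alpha(1-\alpha)-d(1-\alpha-2d)\le\alpha(1-\alpha).
\]
So equality holds throughout, and there are two possibilities.

The first is $(x,y)=(\alpha,0)$, with $G$ containing almost all pairs between $X$ and $Z$. The averages $w_X,w_Z$ of $w$ on these sets satisfy $w_X+w_Z\ge1-o(1)$ and $\alpha w_X+(1-\alpha)w_Z\le\alpha+o(1)$. Hence $w_Z=o(1)$, and almost all vertices outside $X$ have weight less than $1/k$. Then $e(H-X)=o(n^k)$, contrary to Claim 6.

The second is $k=3$, $\alpha=1/3$ and $(x,y)=(0,2/3)$, with $G$ containing almost all pairs in $Y$. Vertices of weight less than $1/2$ are pairwise nonadjacent, so only $o(n)$ of them lie in $Y$. Since $w(V)\le n/3+o(n)$, almost all vertices in $Y$ have weight less than $3/5$, and almost all vertices outside $Y$ have weight less than $1/5$. So only $o(n^3)$ edges have at most one vertex in $Y$, contrary to Claim 7. This proves Claim 8.

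\claim{9}{Fix $\eta>0$. For large $n$ and every $R\subseteq V$ with $|R|\le\gamma n/2$, some matching of $H-R$ covers all but at most $\eta n$ of its vertices. In particular, $\alpha=1/k$.}

Suppose not. Apply Lemma~\ref{cover} to $H-R$ with $\eps=\min\{\gamma/2,\eta/(3k)\}$, and let $t=w(V\setminus R)$. Let $Z$ consist of $\lceil\eta n/2\rceil$ vertices of $V\setminus R$ of smallest weight, let $a$ be the largest weight in $Z$, and put $n'=n-|R|-|Z|$. Then $t\le s+\gamma n/2$ and $an'\le t<n'/k$, so $a<1/k$. Define $w'=1$ on $R$, and
\[
w'(v)=\min\Big\{1,\frac{(w(v)-a)^+}{1-ka}\Big\}\qquad(v\notin R).
\]
Then $w'(V)\le|R|+(t-an')/(1-ka)\le|R|+t\le s+\gamma n$. Moreover, $w'(e)\ge1$ whenever $e$ meets $R$ or $w(e)\ge1$. So only $O(n^{k-1})$ edges have $w'(e)<1$, and some $(k-2)$-set $T\subseteq Z$ lies in $O(n)$ of them. As $w'$ vanishes on $T$, the function $w'$ and the link of $T$ contradict Claim 8. This proves Claim 9.

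\medskip
Apply Lemma~\ref{absorb} with a sufficiently small $\eps$, obtaining $\Gamma,P,c,R,\phi$ and the densities $p_a$. Write $jP$ for the set of sums of $j$ elements of $P$, with $0P=\{0\}$. Since $0\in P$, we have $jP\subseteq(j+1)P$.

\claim{10}{The group $\Gamma$ is nontrivial. If $\ell\ge2$, then $2P\ne\Gamma$.}

Suppose not; then $\Gamma$ is finite. Let $\ell'=\ell$ if $\ell\le1$, and otherwise take $\ell'\in\{2,\dots,k+1\}$ with $\ell'\equiv\ell\pmod k$. Then $\ell'\le\ell$ and $\ell'P=\Gamma$. Take $\eta$ and $Q$ from Lemma~\ref{absorb}(ii) with $\xi=\eps\min_ap_a$. Reserve a set $Y$ outside $Q$ with $k+1$ vertices of each label. Since $\eps$ is small, we can cover $R\setminus Q$ greedily by a matching $M_0$ avoiding $Q\cup Y$, with $|Q\cup Y\cup V(M_0)|\le\gamma n/2$. By Claim 9, a matching $M_1$ covers all but $\eta n/2$ of the other vertices.

The set $X=V\setminus(Q\cup V(M_0\cup M_1))$ contains $Y$, avoids $R$, and satisfies $|X|\le\eta n$ and $|X|\equiv\ell'\pmod k$. As $\ell'P=\Gamma$, we can make it balanced by deleting $\ell'$ vertices of $Y$. Absorbing it into $Q$ gives a matching of $H$ on $n-\ell'\ge k(s+1)$ vertices. This contradiction proves Claim 10.

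\medskip
Let $\kappa=1/2$ if $k\ge6$ and $\ell\le1$, and let $\kappa=\kappa_k$ otherwise. Then $\sigma(H)\ge(\kappa-o(1))n$. Call an unordered pair of labels $a,b$, possibly equal, \emph{large} if $\sqrt{p_ap_b}\ge\kappa-\sqrt{2\eps}$. We claim that
\begin{equation}\label{large}
\text{for every $g\in(k-2)P$ there is a large pair with $a+b=c-g$.}
\end{equation}
Indeed, there are $\Omega(n^{k-2})$ sets $T$ of size $k-2$ with $\phi(T)=g$, and one of them lies in only $o(n^2)$ of the exceptional edges in Lemma~\ref{absorb}(i). From its link delete these edges and all edges meeting $R$. This lowers the spectral radius by at most $(\sqrt{2\eps}+o(1))n$. In each nontrivial component of what remains, all edges join $\phi^{-1}(a)$ to $\phi^{-1}(b)$ for one pair with $a+b=c-g$. Such a component has spectral radius at most $(\sqrt{p_ap_b}+o(1))n$, and \eqref{large} follows. In particular, $|(k-2)P|$ is at most the number of large pairs.

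If $k\le5$, then $\kappa>1/2$, so a large pair has $a=b$ and $p_a>1/2$. There is at most one such pair. Thus $P=\{0\}$ and $\Gamma$ is trivial, contrary to Claim 10.

If $k\ge6$ and $\ell\ge2$, then every large pair has $p_ap_b>1/k$. Since $\sum_ap_a\le1$, fewer than $k$ ordered pairs are large, and fewer than $\sqrt k$ of them have $a=b$. So $|(k-2)P|<(k+\sqrt k)/2<k-1$. Two consecutive terms of the chain $0P\subseteq P\subseteq\dots\subseteq(k-2)P$ must then coincide. Their common value is a finite set invariant under translation by each element of $P$, so it equals $\Gamma$. Now \eqref{large} gives $2P=\Gamma$, contrary to Claim 10.

It remains to treat $k\ge6$ and $\ell\le1$, where $\sigma(H)>\mu(n,k)$ and $\kappa=1/2$. As $\Gamma$ is nontrivial, there are at least two large pairs. So there are distinct labels $a,b$ with $p_a,p_b=1/2+O(\eps^{1/4})$, and no other label occurs in a large pair. Hence $|(k-2)P|\le3$. The elements $ja+(k-2-j)b$ with $0\le j\le k-2$ therefore take at most three values, so $a-b$ has order $2$ or $3$. By Lemma~\ref{absorb}(i), for all but $O(\eps^{1/4})n^k$ edges, the number of vertices with label $a$ lies in one residue class modulo this order.

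Let $\eps\to0$ along a diagonal subsequence, and discard the old labelling. We obtain $q\in\{2,3\}$, $c\in\mathbb Z_q$, and a partition $V=A\cup B$ with $|A|=n/2+o(n)$, such that all but $o(n^k)$ edges have type congruent to $c$ modulo $q$.

Call a type $j\equiv c\pmod q$ \emph{admissible} if $1\le j\le k-1$, or if $q=3$ and $j\in\{0,k\}$. Almost all $k$-sets of each admissible type are edges. For $1\le j\le k-1$, the link of almost every $(k-2)$-set of type $j-1$ has $o(n^2)$ edges inside $A$ or $B$. It has spectral radius at least $n/2-o(n)$, so it contains almost all pairs between $A$ and $B$. For $q=3$ and $j=0$, the link of almost every $(k-2)$-subset of $B$ has $o(n^2)$ edges not inside $B$, so it is almost complete on $B$. The case $j=k$ is symmetric.

Choose a set $X_0$ of $o(n)$ vertices so that every other vertex lies in $o(n^{k-1})$ non-edges of admissible types. Define $\phi:V\to\mathbb Z_q$ by $\phi=1$ on $A\setminus X_0$ and $\phi=0$ on $B\setminus X_0$. For $v\in X_0$, use the pigeonhole principle to choose $\phi(v)$ so that $\Omega(n^{k-1})$ edges $e$ satisfy $e\cap X_0=\{v\}$ and $\phi(e)=c$.

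\claim{11}{If $X\subseteq V$ is balanced and $|V\setminus X|\le2k$, then $H[X]$ has a perfect matching.}

Cover $X\cap X_0$ greedily by $o(n)$ disjoint edges of $H[X]$ with label sum $c$. The rest of $X$ is a balanced set $A'\cup B'$ of size $km$, say, with $A'\subseteq A$ and $B'\subseteq B$. So $|A'|\equiv cm\pmod q$ and $|A'|/m=k/2+o(1)$. Take $j\equiv c\pmod q$ with $j\le|A'|/m<j+q$. As $k\ge6$, both $j$ and $j+q$ are admissible, and $A'\cup B'$ can be partitioned into $m$ sets of size $k$ of these two types.

A type $j'$ used at least $m/2$ times satisfies $|j'-k/2|\le q/2+o(1)$, so $1\le j'\le k-1$. Choose the required number of edges of the other type greedily. This is possible because at least $m/2$ vertices of each of $A'$ and $B'$ remain throughout. Lemma~\ref{complete} with type $j'$ then completes the matching, which proves Claim 11.

\medskip
Put $t=\phi(V)-(s+1)c\in\mathbb Z_q$, and call $\phi(e)-c$ the \emph{defect} of an edge $e$. Let $V_i=\phi^{-1}(i)$.

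Suppose that $\ell=1$. By Claim 11, $V\setminus\{u\}$ is not balanced for any vertex $u$, so no vertex has label $t$. Hence $q=3$, $t=2$ and $V_2=\emptyset$. If an edge $e$ had defect $d\ne0$, we could choose $u\notin e$ with label $2-d$, and $V\setminus(e\cup\{u\})$ would be balanced. So all defects vanish, and $H\subseteq H_2(V_1,c)$. This contradicts $\sigma(H)>\mu(n,k)$.

Suppose that $\ell=0$. By Claim 11, $t\ne0$, no edge has defect $t$, and no two disjoint edges have defects adding up to $t$. If $q=2$, then again $H\subseteq H_2(V_1,c)$, a contradiction.

So $q=3$. The edges of nonzero defect all have defect $-t$, and they form an intersecting family $\mathcal F$. There is a vertex $u$ avoided by only $O(n^{k-2})$ members of $\mathcal F$. Indeed, if the members have no common vertex, then each of them contains a vertex $x$ of a fixed member, and a vertex of a fixed member avoiding $x$; thus $|\mathcal F|\le k^2n^{k-2}$.

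Take $j\in\{0,1,2\}$ with $j\equiv c\pmod3$. For $i\in\{0,1\}$, averaging gives a $(k-2)$-set $T_i\subseteq(V_0\cup V_1)\setminus\{u\}$, with exactly $j+i$ vertices in $V_1$, that lies in only $O(1)$ members of $\mathcal F$ avoiding $u$. Put $C_i=V_i\setminus(T_i\cup\{u\})$. Then $|C_i|=n/2+o(n)$ and
\[
|C_0|+|C_1|\le n-1-(k-2-j)-(j+1)=N-2 .
\]
Apart from the edges at $u$ and $O(1)$ others, each edge of $G=N_H(T_i)$ lies inside $C_i$ or joins $V_{1-i}$ to $V_2$. Recall that $|V_2|=o(n)$. So the vertices outside $C_i$ have total degree $o(n^2)$, and at most $|C_i|+O(1)$ edges leave $C_i$.

Let $\rho=\rho(G)\ge n/2-O(1)$, and let $z$ be a nonnegative eigenvector for $\rho$ with largest entry $1$. Summing the eigenvalue equations outside $C_i$ gives $z(V(G)\setminus C_i)=o(n)$. Hence $z(C_i)\ge\rho-o(n)\ge n/2-o(n)$. Summing them over $C_i$ gives
\[
(\rho-|C_i|+1)z(C_i)\le|C_i|+O(1),
\]
so $\rho\le|C_i|+o(1)$. Therefore $\sigma(H)\le N/2-1+o(1)$, which is less than $\mu(n,k)$ by \eqref{mu}. This last contradiction completes the proof.
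\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $n\ge3s+21$, apply Lemma~\ref{phi} with $N=n-1$ to every link, and then Theorem~\ref{explicit}. For $n\ge n_0(3)$, apply Theorem~\ref{allk} with $k=3$.
\end{proof}

\end{document}
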